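# Infinite correlation length in the ferrimagnetic phases of the frustrated ℤ(5) model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ferrimagnetic and anti-ferrimagnetic phases of the square-lattice $\mathbb Z(5)$ model were predicted by den Nijs and observed on finite strips by Chatelain [arXiv:1602.07814]. We prove that they exist at positive temperature on the infinite lattice. If equal neighbouring spins cost the most energy and the two couplings differ, the staggered spin correlation decays at low temperature no faster than the inverse square of the distance, and the staggered susceptibility is infinite. The same holds for the antiferromagnetic clock model with any odd number $q\ge5$ of states. The proof extends the percolation argument of Patrascioiu, Seiler and Aizenman to a positive density of vortices. No upper bound on the correlation is obtained.

## 1. Introduction

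Frustrated magnets often have a macroscopic number of ground states, in which correlations decay as a power law. At any positive temperature, topological defects appear with a positive density. They may restore a finite correlation length at once, as in the triangular Ising antiferromagnet, or remain bound up to a Berezinskii–Kosterlitz–Thouless (BKT) transition. A finite lattice can hardly distinguish the second situation from a very large correlation length.

Cardy [1] and den Nijs [2] predicted the second situation for antiferromagnetic and frustrated $\mathbb Z(q)$ models. For $q=5$, the prediction was tested by Monte Carlo simulations [3] and then by Chatelain [4], who applied the density matrix renormalization group to strips of width up to 128. He found critical ferrimagnetic and anti-ferrimagnetic phases, as well as a critical phase bordering the ferromagnet. As far as we know, none of them has been proved to exist at positive temperature.

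The closest rigorous results are of three kinds.

- **Ground states.** They are those of square ice, whose height function is delocalised [5, 6]. A Gaussian scaling limit has recently been announced [7]. These results concern zero temperature, where there are no vortices.
- **Ferromagnets.** BKT phases are established for XY and Villain models and for clock models with large $q$ [8–10], and recently for generalized XY and anisotropic Heisenberg models [11, 12]. The proofs use a positive dual model or Ginibre's inequality. Neither is available for the couplings considered here.
- **Constrained models.** Patrascioiu and Seiler [13] and Aizenman [14] obtained slow decay from the percolation of embedded Ising clusters, when a hard constraint forbids vortices.

We follow the third approach and remove the constraint. Vortices are treated as a perturbation of a percolation process. They are compensated by an enhancement in the sense of Aizenman and Grimmett [15].

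The model and the theorem are presented in section 2. The proof is given in section 3, and section 4 lists what remains open.

## 2. The ℤ(5) model and its ferrimagnetic phases

The Hamiltonian is

$$-\beta H=\sum_{(x,y)}\Big[J_1\cos\frac{2\pi}{5}(\sigma_x-\sigma_y)+J_2\cos\frac{4\pi}{5}(\sigma_x-\sigma_y)\Big],\qquad \sigma_x\in\mathbb Z_5. \tag{1}$$

As in [4], we write $T=1/J_1$, $r=J_2/J_1$ and $r_*=-(3-\sqrt5)/2\simeq-0.382$. Neighbouring spins differ by $\pm1$ in the ferrimagnetic ground states and by $\pm2$ in the anti-ferrimagnetic ones. The classical relabelling $\sigma\to2\sigma$ exchanges $J_1$ with $J_2$, and hence these two phases.

More generally, let $q$ be odd. On a torus of even side $N$, give the spins $\sigma_x\in\mathbb Z_q$ the weight $\prod_{(x,y)}w(\sigma_x-\sigma_y)$, where $w$ is positive and even. Assume that

$$w(0)\le w(1)\le\dots\le w\big(\tfrac{q-3}{2}\big)\le\varepsilon\,w\big(\tfrac{q-1}{2}\big). \tag{2}$$

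The staggered correlation function is

$$G(x)=(-1)^{x_1+x_2}\Big\langle\cos\frac{2\pi}{q}(\sigma_x-\sigma_0)\Big\rangle .$$

**Theorem.** *For every odd $q\ge5$ there are $\varepsilon_0,c,n_0>0$ with the following property. If (2) holds with $\varepsilon\le\varepsilon_0$, then $G\ge0$ and, for all $t\ge1$ and even $N\ge2(t+n_0+1)$,*

$$\sum_{|j|\le t+n_0}G(t,j)\ge\frac ct,\qquad\text{and}\qquad G(t,0)\ge\frac{c}{t^2}\quad\text{if $t$ is even}. \tag{3}$$

*In every limit $N\to\infty$, the correlation length and the staggered susceptibility $\sum_xG(x)$ are therefore infinite.*

For the Hamiltonian (1), $w(0)\le w(1)$ is equivalent to $J_2\le r_*J_1$, and $w(1)/w(2)=e^{-\sqrt5(J_2-J_1)/2}$. This gives the following.

**Corollary.** *There is a constant $J_0$ such that (3) holds for the model (1) whenever $J_2\le r_*J_1$ and $J_2-J_1\ge J_0$. With $4\pi/5$ in place of $2\pi/5$ in $G$, it holds whenever $J_1\le r_*J_2$ and $J_1-J_2\ge J_0$.*

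In the variables of [4], this covers $0<|T|\le|1-r|/J_0$ in three sectors:

| Phase | Half-plane | Range |
|---|---|---|
| anti-ferrimagnetic | $T<0$ | $r_*\le r<1$ |
| ferrimagnetic | $T<0$ | $r>1$ |
| ferrimagnetic | $T>0$ | $r\le1/r_*\simeq-2.618$ |

These sectors contain open sets of couplings of opposite signs. Correlations decay exponentially at high temperature, so for each such $r$ there is a phase transition at non-zero temperature. The clock weight $w(k)=e^{-\beta\cos(2\pi k/q)}$ also satisfies (2) for large $\beta$, for every odd $q\ge5$.

## 3. Analytical results

The proof uses two reflections of the spin circle. For each of them, correlations are carried by Ising clusters, which are stopped by barriers of spins lying on the axis of the reflection. In a ground state, barriers of the two kinds cannot cross. If one kind blocks a square vertically, the other cannot block it horizontally, so large clusters must exist.

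Thermal defects create additional barriers, which do cross. We show that they can be replaced by local rules that keep the two kinds disjoint, without lowering the probability that a barrier spans the square.

Throughout, $d$ is the lattice distance. A *bond* joins nearest neighbours, and two sites are *adjacent* if they are nearest or diagonal neighbours. We assume $\varepsilon\le1/2$. Constants denoted $C$ depend only on $q$.

### 3.1. Cluster representation

Set $\tau_x=2\sigma_x+q(x_1+x_2)\bmod 2q$. Then $\tau_x$ has the parity of the site $x$. The normalized bond weight is $W(\tau_x-\tau_y)$, where $W$ is even and $W(q-2k)=w(k)/w(\frac{q-1}2)$. By (2),

$$W(1)=1,\qquad \varepsilon\ge W(3)\ge W(5)\ge\dots\ge W(q)>0 .$$

We *fold* the circle by writing $\tau_x=\eta_xa_x$, with $a_x\in\{0,\dots,q\}$ and $\eta_x=\pm1$. The values $0$ and $q$ are called *neutral*, and there $\eta_x$ is a fair coin. Then

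$$W(\tau_x-\tau_y)=W(a_x+a_y)+\big[W(a_x-a_y)-W(a_x+a_y)\big]\,\delta_{\eta_x,\eta_y}. \tag{4}$$

The bracket is non-negative, because $a_x+a_y$ is at circular distance at least $|a_x-a_y|$ from $0$. It vanishes if an endpoint is neutral.

As usual [16], the two terms of (4) define *closed* and *open* bonds. Given $a$ and the set $\omega$ of open bonds, the clusters carry independent fair signs. The weight of $(a,\omega)$ is the product of the bond terms, times a factor $2$ per cluster and $1/2$ per neutral site.

Invariance under $\tau\to\tau+2$ gives $\langle\cos\frac\pi q(\tau_x+\tau_y)\rangle=0$. Hence

$$G(y-x)=2\Big\langle\sin\frac{\pi\tau_x}q\,\sin\frac{\pi\tau_y}q\Big\rangle\ge2\sin^2\!\frac\pi q\;\mathbb P(x\leftrightarrow y)\qquad(x\ne y). \tag{5}$$

A bond is *regular* if $|a_x-a_y|=1$ and it is either open or has a neutral endpoint. Otherwise it is a *defect*. A regular bond has weight at least $1-\varepsilon$, and $\tau$ changes by $\pm1$ across it. A defect has weight at most $\varepsilon$. A site is *clean* if there is no defect within distance $4q$, and *dirty* otherwise.

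### 3.2. Height profile and defects

A *profile* is a function with values in $\{0,\dots,q\}$ that has the parity of the site and changes by $\pm1$ across every bond.

**Lemma 1.** *Let values $g(y)\in\{0,\dots,q\}$ of the correct parity be prescribed on a set of sites. Suppose they are compatible, meaning that $|g(y)-g(y')|\le d(y,y')$. Then they extend to a profile with no additional neutral site.*

*Proof.* Let $g_-(x)=\max_y[g(y)-d(x,y)]$ and $g_+(x)=\min_y[g(y)+d(x,y)]$. Let $g_0$ be $2$ on even sites and $1$ on odd sites. The function $\max(g_-,\min(g_0,g_+))$ is 1-Lipschitz, has the correct parity and extends $g$. At the other sites $g_+\ge1$ and $g_-\le q-1$, so its value lies in $[1,q-1]$. ∎

Values at distance at least $q$ are always compatible. To the folded field we associate the profile

$$f(x)=\min_y\,[a_y+d(x,y)]\le a_x .$$

Only sites within distance $q$ of $x$ matter in this minimum. Therefore $f=a$ within distance $3q$ of a clean site. Let $\Lambda=[0,n]^2$, with $N\ge2n+2$.

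**Lemma 2.** *The following hold uniformly in $n$ and $N$.*

*(i) Let $\delta>0$ and let $\varepsilon$ be small enough. Conditionally on $f$, the set of dirty sites is stochastically dominated by independent site percolation of density $\delta$.*

*(ii) For every $M$ there is $c_M>0$ such that, for all small enough $\varepsilon$,*
$$\mathbb P(f|_\Lambda=g')\ge c_M\,\mathbb P(f|_\Lambda=g)$$
*whenever the profiles $g,g'$ on $\Lambda$ differ on at most $M$ sites.*

*Proof.* (i) Let the bond $e$ be a defect, with even endpoint $u$. Put

$$a'=\min\big(a,\max(f,d(\cdot,u))\big).$$

Then $a'=f$ on the endpoints of $e$, and $a'=a$ at distance at least $q$ from $u$. Since $f\le a'\le a$, the profile of $a'$ is still $f$. Since $a'$ is the minimum of $a$ and a 1-Lipschitz function, $|a'_x-a'_y|\le|a_x-a_y|$ on every bond.

Give each bond touching the ball of radius $q$ about $u$ the heavier of its two states. The two weights add up to $W(a'_x-a'_y)\ge W(a_x-a_y)$. So each bond keeps at least half of its weight, while the weight of $e$ rises from at most $\varepsilon$ to at least $1/2$. The numbers of clusters and of neutral sites change by at most $C$, and the map is at most $C$-to-one.

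Thus $e$ is a defect with probability at most $C\varepsilon$, conditionally on $f$ and on the defects not touching that ball. Consequently a site is dirty with probability at most $C\varepsilon$, conditionally on $f$ and on the status of all sites farther than $10q$. The theorem of Liggett, Schonmann and Stacey [17] states that such a finite-range conditional bound implies domination by a product measure whose density tends to zero with the bound.

(ii) Let $h$ be a profile on the torus extending $g$. By Lemma 1, $g'$ has an extension $h'$ that agrees with $h$ outside the $q$-neighbourhood $B$ of $\{g\ne g'\}$. By (i), given $f=h$, all of $B$ is clean with probability at least $1/2$.

On that event, replace $a$ by $h'$ on $B$ and make the bonds touching $B$ regular. The new field equals $h'$ within distance $3q$ of $B$ and is unchanged outside $B$, so its profile is $h'$. The loss of weight and the multiplicity of the map are bounded in terms of $M$ and $q$. Summing over $h$ gives the claim. ∎

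### 3.3. An auxiliary percolation model

Let $\ell$ be a large even integer, depending only on $q$. Set $D=2q+4$ and $n_0=(2D+3)\ell$. Take $n\ge n_0$ to be a multiple of $\ell$, and divide $\Lambda$ into closed $\ell\times\ell$ squares, called *cells*. From now on, a neutral site is one where $f\in\{0,q\}$.

A cell with centre $o$ contains a *ramp* if

$$f(o+(j,0))=j\quad(0\le j\le q),\qquad f(o+(j,\pm1))=j+1\quad(1\le j\le q-1). \tag{6}$$

A *bend* is a neutral site with exactly two neutral diagonal neighbours, these two not being opposite.

We introduce on/off variables, independent of each other and of $f$. Each site has a *mark* and a *switch*, which are on with probabilities $\mu$ and $s$. Each cell has a *bridge* and a *cut*, which are on with probabilities $b$ and $\gamma$. They define a graph $\Gamma$ whose vertices are the neutral or marked sites, according to four rules.

1. Adjacent vertices are joined by an edge.
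2. Two neutral sites of a common cell, two steps apart in a row or column, are joined if the switch at their midpoint is on.
3. If a cell contains a ramp and its bridge is on, then $o$ is joined to $o+(q,0)$.
4. If the cut of a cell is on and $o+(2,0)$ or $o+(q-2,0)$ is a bend, that site is deleted and the switches at its four nearest neighbours are disabled.

Every edge lies in a single cell. Let $\Pi(\mu,s,b,\gamma)$ be the probability that $\Gamma$ connects the top and bottom sides of $\Lambda$. It increases with $\mu,s,b$ and decreases with $\gamma$.

**Proposition 3.** *There are $\kappa\in(0,\frac12]$ and $\delta\in(0,\frac15]$, depending only on $q$, such that for small enough $\varepsilon$*

$$\Pi(\delta,0,0,0)\le\Pi\big(0,\tfrac25,\tfrac\kappa2,\kappa\big). \tag{7}$$

*The same holds for left-right crossings.*

A variable is *pivotal* if changing it decides whether there is a crossing. By Russo's formula, each partial derivative of $\Pi$ is, up to sign, the expected number of pivotal variables of the corresponding type. We compare these numbers by modifying the configuration in a square of side $(2D+1)\ell$ around a pivotal variable.

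We keep $s\in[\frac15,\frac25]$ and $\mu,b,\gamma\le\frac12$. Changing switches in such a square then costs a bounded factor in probability, and so does changing the profile, by Lemma 2(ii). Turning off bridges or cuts costs nothing. Each net removal of a mark gains a factor $(1-\mu)/\mu$. All the maps used have bounded multiplicity. None of these bounds depends on $\varepsilon$.

**Lemma 4.** *If $\mu=0$, then $-\partial_\gamma\Pi\le C_1\,\partial_s\Pi$, with $C_1$ depending only on $q$.*

*Proof.* Let a cut be pivotal, and let $x$ be the bend on which it acts. There is only one, since the two candidates have opposite parities and are closer than $q$. Turn the cut off, so that there is a crossing. Then turn off the four switches around $x$, one at a time. If the crossing disappears, we have found a pivotal switch.

Otherwise, the crossing passes through $x$ and its two neutral diagonal neighbours. Change $f(x)$ from $0$ to $2$, or from $q$ to $q-2$. The result is a profile. No ramp appears, because the four nearest neighbours of $x$ have equal values. The graph is now the one produced by the cut, so it has no crossing. The switch between the two diagonal neighbours restores the crossing, and is therefore pivotal. ∎

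**Lemma 5.** *There are $\mu_0,C_2>0$, depending only on $q$, such that $\partial_\mu\Pi\le C_2(\partial_s\Pi+\partial_b\Pi)$ if $\gamma=0$ and $\mu\le\mu_0$.*

This lemma is proved in the next subsection.

*Proof of Proposition 3.* Choose $\kappa\le\min(\frac12,\frac1{10C_1})$. Then choose $\delta\le\min(\frac15,\mu_0)$ with $C_2\delta\le\min(\frac1{10},\frac\kappa2)$. We have

$$\Pi(\delta,0,0,0)\le\Pi\big(\delta,\tfrac15,0,0\big)\le\Pi\big(0,\tfrac3{10},\tfrac\kappa2,0\big)\le\Pi\big(0,\tfrac25,\tfrac\kappa2,\kappa\big).$$

The first inequality is monotonicity. For the other two, the derivative along the straight segment between the parameter values is non-negative, by Lemmas 5 and 4 respectively. Neither lemma depends on the direction of the crossing. ∎

### 3.4. Elimination of the marks

We prove Lemma 5. Consider a configuration with no crossing, in which marking a site $z$ creates a self-avoiding crossing path. We modify it near $z$ to obtain one of two outcomes:

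- **(A)** a switch or a bridge is pivotal, and the number of marks has not increased;
- **(B)** a mark variable is pivotal, and the number of marks has strictly decreased.

This yields

$$(1-\mu)\,\partial_\mu\Pi\le C(\partial_s\Pi+\partial_b\Pi)+C\mu\,\partial_\mu\Pi ,$$

which proves the lemma for small $\mu$.

**Tips.** For $1\le j\le D$, let $Q_j$ be the rectangle formed by a cell containing $z$ and the $j$ surrounding layers of cells of $\Lambda$. Orient the path from top to bottom. If $Q_j$ does not meet the top of $\Lambda$, the first vertex of the path in $Q_j$ is called a *tip*. If $Q_j$ does not meet the bottom, so is the last vertex.

There is at least one tip, since $n\ge n_0$. As edges lie within cells, a tip is adjacent to $\Lambda\setminus Q_j$. Tips of different rectangles are therefore distinct from each other and from $z$. Two tips of the same rectangle are not adjacent, since otherwise $z$ would not be needed.

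To *clear* $Q=Q_j$ means the following. We keep everything outside $Q$, together with the profile and the marks at the tips. We turn off all other variables in $Q$. We then prescribe some compatible values in $Q$ and complete the profile by Lemma 1. An edge with an end outside $Q$ uses no switch or bridge of $Q$, so each tip stays connected to its side of $\Lambda$.

**Case 1: every $Q_j$ has a non-neutral tip.** These tips are marked, so clearing $Q=Q_D$ removes at least $D-1=2q+3$ marks.

Prescribe $f=0$ at all sites of $Q$ that have two even coordinates and lie at distance at least $q+1$ from its boundary. These are isolated vertices, so there is still no crossing. Each tip can be linked to one of them by at most $q+1$ marks. If a tip is missing, the same is true of the corresponding side of $\Lambda$.

Turn on these marks, and then the switches of $Q$, one at a time. At the end there is a crossing, so one of these variables was pivotal when it was turned on. At most $2q+2$ marks were added, and we obtain (A) or (B).

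**Case 2: all tips of some $Q=Q_j$ are neutral.** Clear $Q$. If a tip is missing, create it by prescribing $f=0$ at an even site of $Q$ on the corresponding side of $\Lambda$. Choose this site at distance at least $\ell/4$ from the other tip and from the corners of $Q$.

From each of the tips $p,p'$ we draw a *wire*: a path of diagonal steps through the interior of $Q$, on which the value of the tip is prescribed. The wires must be compatible with the values outside $Q$. They must also be *separated*, meaning non-adjacent if their values agree and at distance at least $q$ otherwise. Corners are a known difficulty in such constructions [18], so we describe the three stages.

*Leaving the boundary.* Let $e$ be a diagonal vector. If $y$ lies outside the open quadrant with apex $p$ and direction $e$, then

$$d(y,p+ie)\ge d(y,p)\qquad(i\ge0). \tag{8}$$

Indeed, one coordinate difference grows by $i$ and the other shrinks by at most $i$.

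Call $e$ *admissible* if the sites of this quadrant within distance $10q$ of $p$ are interior to $Q$. Every boundary site has an admissible direction. Each wire first makes $2q$ steps in such a direction. These steps are compatible with the outside: (8) deals with sites outside the quadrant, and the other outside sites are farther than $q$.

The steps end on the boundary of the rectangle $Q'$ obtained by moving each side of $Q$ inwards by $2q$. The rest of each wire will be farther than $q$ from the outside. The directions are chosen as follows.

- (a) If $d(p,p')\ge20q$, any admissible directions will do.
- (b) If $d(p,p')<20q$ and both tips are at least $20q$ from the corners, they lie on the same side. Take the two diverging directions.
- (c) Otherwise both tips are within $40q$ of one corner, say the lower left. Take $e=(1,1)$ for both.

In (c), the quantity $x_1-x_2$ is constant on each wire, and its two values differ by $d(p,p')$. So the wires are at distance at least $d(p,p')$. If the tips have different values, this is at least $q$. If they have equal values it is even, and it suffices when it is at least $4$. When it is $2$, the tips, being non-adjacent, lie on one side of the corner cell. The switch between them was then pivotal in the original configuration, and (A) holds.

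*Moving apart.* The two ends divide the boundary of $Q'$ into two arcs, and the longer one contains at least two corners. Each wire follows this arc to the first corner it meets, by a zigzag that advances at every step and stays within distance 1 of the arc. It then leaves that corner along the inward diagonal.

The two corners are distinct, and separation is preserved. In (a), the two pieces of arc are at least $12q$ apart, and up to its corner each wire stays within $4q$ of its piece. In (b), the wires keep moving away from each other. In (c), near the lower left corner, $x_1-x_2$ is non-decreasing on the wire where it is larger and non-increasing on the other.

*Reaching the centre of a cell.* After rescaling by $\ell$, there are finitely many possibilities for the shape of $Q$ and the ordered pair of corners. For each, fix two polygonal lines through the interior of $Q$ that leave the corners diagonally and meet only at the centre $o$ of a cell. Let them arrive horizontally, the first from the left and the second from the right. If $\ell$ is large, the wires can follow these lines within a bounded distance and remain separated until they are near $o$.

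If the values agree, stop the wires at two sites of a row, two steps apart. If they differ, let the wire of value $0$ come from the left and stop at $o$, let the other stop at $o+(q,0)$, and prescribe the ramp (6). These values are compatible, because the remaining sites of the wires near the ramp lie strictly to its left and right respectively.

The new vertices form two unconnected groups, each attached to the old graph at most through its own tip. So there is no crossing. Turning on the switch or the bridge between the two ends creates one. This is (A), and Lemma 5 is proved. ∎

### 3.5. Two disjoint families of barriers

Apply sections 3.1 and 3.2 to $\tau$ and to $2-\tau$. These two foldings have the same law. Call their profiles $f_1$ and $f_2$.

Independently, give each site a fair label in $\{1,2\}$. Give each cell the label $1$, $2$ or $0$, with probabilities $\kappa$, $\kappa$ and $1-2\kappa$. For $i=1,2$, build $\Gamma_i$ on $f_i$ with no marks and with the following variables, where cleanliness refers to folding $i$:

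- a switch is on if its site is clean and has label $i$;
- a bridge is on if its cell has label $i$ and a clean centre;
- a cut is on if its cell has label $3-i$.

**Lemma 6.** *With edges drawn as straight segments, $\Gamma_1$ and $\Gamma_2$ are disjoint.*

*Proof.* The map $\tau\to2-\tau$ exchanges the foldings, so each situation needs to be checked in one order only. The graphs can meet only at a site or at the centre of a plaquette.

Suppose two diagonals cross. One of them joins odd sites, say that of $\Gamma_1$. Then $f_1=q$ at these sites and $f_1=q-1$ at the two even corners. Since $a\ge f_1$, we have $\tau=q\pm1$ at the even corners. But even vertices of $\Gamma_2$ have $\tau=2$, and $q\pm1\ne2$.

Apart from bridges, the sites used by the two graphs carry the following values of $\tau$ modulo $2q$:

| | vertices | midpoints of switch edges |
|---|---|---|
| $\Gamma_1$ | $0,\ q$ | $\pm1,\ q\pm1$ |
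| $\Gamma_2$ | $2,\ q+2$ | $1,\ 3,\ q+1,\ q+3$ |

For $q\ge5$, a vertex of one graph is neither a vertex nor a midpoint of the other. A common midpoint is excluded by the site labels.

Finally, suppose $\Gamma_1$ has a bridge edge in some cell. There $\Gamma_2$ has no bridge, and its cut is on. Since $o$ is clean, $\tau$ changes by $\pm1$ across all nearby bonds, so both profiles equal the folded fields on the ramp. Moreover, the non-neutral sites of the ramp belong to one cluster. Hence either $\tau=f_1$ on the whole ramp or $\tau=-f_1$ on it.

By (6), the bridge contains exactly one neutral site $x$ of $f_2$. It is $o+(2,0)$ in the first case and $o+(q-2,0)$ in the second. It is a bend, whose neutral diagonal neighbours are $x+(-1,\pm1)$. The only possible midpoints of $\Gamma_2$ on the bridge are $x\pm(1,0)$. The cut deletes $x$ and disables these two switches. ∎

This lemma fails for $q=3$, in agreement with the expectation that the three-state Potts antiferromagnet is disordered at every positive temperature.

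Given $f_i$, Lemma 2(i) allows us to replace the clean set by an independent set of density $1-\delta$. This can only lower crossing probabilities. After the replacement, the variables that affect $\Gamma_i$ are independent. Indeed, without a ramp the bridge is irrelevant, and with a ramp the cut and the switch at $o$ are irrelevant. So, in either direction,

$$\mathbb P(\Gamma_i\text{ crosses }\Lambda)\ge\Pi\big(0,\tfrac{1-\delta}2,\kappa(1-\delta),\kappa\big)\ge\Pi\big(0,\tfrac25,\tfrac\kappa2,\kappa\big). \tag{9}$$

### 3.6. Correlation functions

We now prove the theorem. Fix $\kappa$ and $\delta$ by Proposition 3, and then $\varepsilon_0$ by Lemma 2.

A bond between two clean non-neutral sites is open. Suppose $\omega$ has no left-right crossing of $\Lambda$. By planar duality for site percolation, top and bottom are then joined by a path of adjacent sites, each neutral or dirty. Lemma 2(i), (7) and (9) give

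$$\mathbb P(\omega\text{ has no left-right crossing})\le\Pi(\delta,0,0,0)\le\mathbb P(\Gamma_1\text{ crosses from top to bottom}).$$

The two foldings have the same law, so in the same way

$$\mathbb P(\omega\text{ has no top-bottom crossing})\le\mathbb P(\Gamma_2\text{ crosses from left to right}).$$

By Lemma 6, the two events on the right are mutually exclusive. Hence $\omega$ crosses $\Lambda$ with probability at least $1/2$ in one of the two directions. Since $G$ is symmetric in the two coordinates, we may assume it is from left to right.

Given $t$, let $n$ be the smallest multiple of $\ell$ with $n\ge\max(t,n_0)$. Then $n\le t+n_0$. A crossing connects a site of column $0$ of $\Lambda$ to a site of column $t$. By (5), $G\ge0$ and

$$(n+1)\sum_{|j|\le n}G(t,j)\ge\sin^2\frac\pi q .$$

This is the first inequality of (3).

A nearest-neighbour model with symmetric positive weights is reflection positive with respect to lines of sites [19]. For even $t$, apply the corresponding Schwarz inequality to the spins at $(-t/2,0)$ and $(t/2,j)$. It gives $G(t,j)\le G(t,0)$, and the second inequality follows. Summing the first inequality over $t$ shows that the susceptibility diverges. ∎

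## 4. Conclusions

The ferrimagnetic and anti-ferrimagnetic phases of the $\mathbb Z(5)$ model survive thermal vortices. In open regions of the phase diagram, including couplings of opposite signs, the correlation length and the staggered susceptibility are infinite at positive temperature. For these regions, the finite-strip evidence of [4] for slow decay is replaced by a proof on the infinite lattice, which also covers all odd $q\ge5$.

The theorem is only a lower bound. It excludes a paramagnet, but not a staggered long-range order breaking translation invariance, and it does not determine the central charge. The constant $\varepsilon_0$ given by the proof is extremely small. The exponent 2 is not expected to be sharp: treating the ice height as the Gaussian field of [7] suggests, heuristically, $\eta\to3/q^2$ at low temperature. For $q=5$ this is $0.12$, close to the values $0.123$–$0.126$ reported in [4].

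Two parts of the phase diagram are not covered. For $1/r_*<r<r_*$, the bracket in (4) can be negative, so (5) is no longer guaranteed. In the intermediate phase bordering the ferromagnet, equal neighbours are not rare. Whether that phase touches the ferrimagnetic ones, as proposed in [4], remains open.

## References

[1] J. L. Cardy, *Phys. Rev. B* **24**, 5128 (1981).

[2] M. den Nijs, *Phys. Rev. B* **31**, 266 (1985).

[3] V. L. V. Baltar, G. M. Carneiro, M. E. Pol and N. Zagury, *J. Phys. A* **18**, 2017 (1985).

[4] C. Chatelain, *Numerical study of the critical phases of the frustrated Z(5) model*, arXiv:1602.07814 (2016).

[5] N. Chandgotia, R. Peled, S. Sheffield and M. Tassy, *Commun. Math. Phys.* **387**, 621 (2021).

[6] H. Duminil-Copin, M. Harel, B. Laslier, A. Raoufi and G. Ray, *Commun. Math. Phys.* **396**, 867 (2022).

[7] OpenAI, *The Gaussian free field limit of the balanced six-vertex model with variance multiplier 1/arcsin(c/2)*, preprint, github.com/openai/math (2026).

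[8] J. Fröhlich and T. Spencer, *Commun. Math. Phys.* **81**, 527 (1981).

[9] D. van Engelenburg and M. Lis, *Commun. Math. Phys.* **399**, 85 (2023).

[10] M. Aizenman, M. Harel, R. Peled and J. Shapiro, arXiv:2110.09498 (2021).

[11] F. Plaga, arXiv:2608.04972 (2026).

[12] C. Garban and N. de Montgolfier, arXiv:2610.16824 (2026).

[13] A. Patrascioiu and E. Seiler, *J. Stat. Phys.* **69**, 573 (1992).

[14] M. Aizenman, *J. Stat. Phys.* **77**, 351 (1994); see also R. Peled and Y. Spinka, arXiv:1708.00058, section 2.8.

[15] M. Aizenman and G. Grimmett, *J. Stat. Phys.* **63**, 817 (1991).

[16] R. G. Edwards and A. D. Sokal, *Phys. Rev. D* **38**, 2009 (1988); U. Wolff, *Phys. Rev. Lett.* **62**, 361 (1989).

[17] T. M. Liggett, R. H. Schonmann and A. M. Stacey, *Ann. Probab.* **25**, 71 (1997).

[18] P. Balister, B. Bollobás and O. Riordan, arXiv:1402.0834 (2014).

[19] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, *Commun. Math. Phys.* **62**, 1 (1978).
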